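# The complex polynomial plank theorem from one integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a calculus proof of the complex polynomial plank theorem of Glazyrin, Karasev and Polyanskii, at full strength. The known proof consists of two separate maximum-principle arguments for subharmonic functions. We replace both by one inequality, obtained by integrating over a circle through the maximum point. Centring the circle at a zero shows that the point is far from the zeros. Centring it at the origin shows that the point lies in the ball.

## 1. The theorem and what is new

Write $\langle x,y\rangle=\sum_r x_r\bar y_r$ for the Hermitian product on $\mathbb C^d$, and $x_+=\max(x,0)$ for real $x$.

**Theorem** (Glazyrin, Karasev and Polyanskii [4, Theorem 1.3]). *Let $P_1,\dots,P_N\in\mathbb C[z_1,\dots,z_d]$ be nonzero polynomials, and let $\delta_1,\dots,\delta_N>0$ satisfy*
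$$\sum_{j=1}^N\delta_j^2\deg P_j\le R^2 .$$
*Then every maximum point of*
$$F(z)=e^{-|z|^2/2}\prod_{j=1}^N|P_j(z)|^{\delta_j^2}$$
*on the ball $\{|z|\le R\}$ is, for every $k$, at Euclidean distance at least $\delta_k$ from the zero set of $P_k$.*

**Previous work.** The theorem extends Ball's complex plank theorem [1], which concerns linear forms. Ortega-Moreno [2] streamlined Ball's proof, and Glazyrin, Karasev and Polyanskii extended the result first to homogeneous polynomials [3] and then to arbitrary ones [4]. The recent short proofs of plank and polarization theorems in [5, 6, 7] treat the real, degree-one setting and do not give this statement.

The simplest proof I know of is the one in [4, Section 2]. It has two stages.

1. To show that a global maximum point of $F$ lies in the ball, one restricts $F$ to a line through the origin and splits off a decreasing radial factor. The subharmonic maximum principle is then applied to the other factor on the exterior of a disc, including the point at infinity.
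2. To show that this point is far from a given zero, one restricts $F$ to a second line, recentres, and splits off an increasing radial factor. The maximum principle is then applied to a different subharmonic function, inside a disc.

The appendix of [4] gives a longer proof of a slightly weaker statement, by homogenization and a limit.

**What is new.** The proof below is simpler in two respects.

- *One argument replaces two.* The conclusions of both stages are one-line substitutions into a single inequality, (3) below.
- *It needs less.* There are no subharmonic functions, no maximum principle and no auxiliary radial factors. We use only the factorization of a one-variable polynomial, the first-derivative test and one integration by parts, which is written out in full.

The same inequality also gives further information about the maximum point (Section 3).

**Credit for the ingredients.** The function $F$, and the idea of restricting it to complex lines through a global maximum point, come from [4]. The first-order condition and a circle through the maximum point appear in [2], following [1], where they are combined with the maximum principle. The integral in the lemma is an elementary instance of the classical half-plane formulas of Jensen–Carleman type. I claim novelty only for its use here.

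## 2. The proof

**Lemma.** *Let $w=1/(\tfrac12+it)$. For every $a\in\mathbb C$,*
$$\int_{-\infty}^{\infty}\bigl(\log|1-aw|+\operatorname{Re}(aw)\bigr)\,dt=\pi\,(2\operatorname{Re}a-1)_+ .$$

*Proof.* Write $a=\frac12-s+ib$ with $s,b$ real, so that $|1-aw|^2=\frac{s^2+(t-b)^2}{1/4+t^2}$. By the product rule, for $t\ne b$ the integrand equals
$$\frac{d}{dt}\Bigl[(t-b)\log|1-aw|\Bigr]+\frac{s^2}{s^2+(t-b)^2}-\frac{s/2}{1/4+t^2}.$$
The bracket extends continuously across $t=b$, even when $s=0$. It tends to $-b$ at both ends of the real line, because $\log|1-aw|=-b/t+O(t^{-2})$. So the integral is $\pi|s|-\pi s=\pi(-2s)_+$. ∎

*Proof of the Theorem.* The function $F$ is continuous, is not identically zero, and tends to $0$ at infinity. It therefore has a positive maximum on $\mathbb C^d$. Let $p$ be any point where this maximum is attained.

Fix any $q\in\mathbb C^d$ and put $v=q-p$. Each polynomial $w\mapsto P_j(p+wv)/P_j(p)$ is a product of at most $\deg P_j$ factors of the form $1-aw$. List the factors of all these polynomials, with multiplicity, as $1-a_\ell w$. Put $m_\ell=\delta_j^2$ if the $\ell$-th factor comes from $P_j$, so that $\sum m_\ell\le R^2$.

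The inequality $\log F(p+wv)\le\log F(p)$ reads
$$\sum m_\ell\log|1-a_\ell w|\le \operatorname{Re}\bigl(w\langle v,p\rangle\bigr)+\tfrac12|v|^2|w|^2\qquad(w\in\mathbb C).$$
Equality holds at $w=0$, so the first-order terms of the two sides agree there:
$$\sum m_\ell a_\ell=-\langle v,p\rangle. \tag{1}$$
Hence
$$\sum m_\ell\bigl(\log|1-a_\ell w|+\operatorname{Re}(a_\ell w)\bigr)\le\tfrac12|v|^2|w|^2. \tag{2}$$
Put $w=1/(\frac12+it)$ and integrate over $t\in\mathbb R$. Since $\int\frac12|w|^2\,dt=\pi$, the lemma gives
$$\boxed{\ \sum m_\ell\,(2\operatorname{Re}a_\ell-1)_+\le|p-q|^2.\ } \tag{3}$$

*Take $q$ to be a zero of $P_k$.* One of the factors coming from $P_k$ vanishes at $w=1$, so it has $a_\ell=1$ and $m_\ell=\delta_k^2$. Then (3) gives $|p-q|\ge\delta_k$.

*Take $q=0$.* Now (1) says $\sum m_\ell a_\ell=|p|^2$. Then (3) gives $2|p|^2-R^2\le|p|^2$, that is, $|p|\le R$.

By the second conclusion, the maximum points of $F$ on the ball are exactly its maximum points on $\mathbb C^d$. By the first, each of them is at the required distance from every zero set. ∎

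## 3. Remarks and by-products

Nothing in this section is needed for the proof.

**The geometry of (3).** The point $z(t)=p+v/(\frac12+it)$ runs over the circle through $p$ with centre $q$, in the complex line joining these two points. The condition $2\operatorname{Re}a_\ell>1$ says exactly that the zero $p+v/a_\ell$ lies inside this circle. The right side of (3) exceeds the left side by
$$\frac1\pi\int_{-\infty}^\infty\log\frac{F(p)}{F(z(t))}\,dt .$$
Thus equality holds in (3) exactly when $F$ is constant on the circle.

Keeping more terms of (3) strengthens the theorem. Write $\nabla P=(\partial P/\partial z_1,\dots,\partial P/\partial z_d)$, and let $\operatorname{ord}_qP$ be the order of vanishing of $P$ at $q$.

**Corollary.** *Let $p$ be a maximum point as in the Theorem.*

*(a) For every $q\in\mathbb C^d$,*
$$|p-q|^2\ge\sum_{j=1}^N\delta_j^2\operatorname{ord}_qP_j .$$

*(b) For every $S\subseteq\{1,\dots,N\}$,*
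$$\Bigl|\sum_{j\in S}\delta_j^2\,\frac{\nabla P_j(p)}{P_j(p)}\Bigr|^2\le\sum_{j\in S}\delta_j^2\deg P_j .$$

*Proof.* (a) At least $\operatorname{ord}_qP_j$ of the factors coming from $P_j$ have $a_\ell=1$. Keep only these terms in (3).

(b) Let $g$ be the vector inside the norm, let $D$ be the right side, and take $q=p-\bar g$. Differentiating the factorizations at $w=0$ shows that the sum of $m_\ell a_\ell$ over the factors coming from the $P_j$ with $j\in S$ equals $|g|^2$. The sum of the corresponding $m_\ell$ is at most $D$. Keeping only these terms in (3) gives $2|g|^2-D\le|g|^2$. ∎

Part (a) contains the bound for common zeros in [4, Remark 2.2]. It also recovers Akopyan's observation [4, Remark 2.1] on the homogeneous case. If all $P_j$ are homogeneous and $\sum\delta_j^2\deg P_j=R^2$, then (a) with $q=0$ forces $|p|=R$. For $R=1$ and $P_j(z)=\langle z,u_j\rangle$ with unit vectors $u_j$, we obtain a unit vector $p$ with $|\langle p,u_j\rangle|\ge\delta_j$ for all $j$. This is Ball's complex plank theorem.

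I have not seen part (b) stated before. For affine planks, where $P_j(z)=\langle z-y_j,u_j\rangle$ with $|u_j|=1$, the two stages of the proof in [4] correspond to its extreme cases. For $S=\{k\}$ it says that $|\langle p-y_k,u_k\rangle|\ge\delta_k$. For $S=\{1,\dots,N\}$ the first-order condition gives $g=\bar p$, and it says that $|p|^2\le\sum_j\delta_j^2$.
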